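\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{On the dual of abstract Ces\`aro and Ces\`aro--Musielak--Orlicz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Ces\`aro space, dual space, Musielak--Orlicz space, concave majorant, diameter two property}
\subjclass[2020]{46E30, 46B10, 46B20, 46B42}

\begin{abstract}
We describe isometrically the dual of the Ces\`aro space $C_X$ generated by an arbitrary Banach function lattice $X$ on an interval. We assume no Hardy inequality, order continuity, Fatou property or rearrangement invariance. When $X$ is any Musielak--Orlicz space, we obtain a closed formula for the dual norm and determine the contribution of singular functionals. We also construct an optimal majorant that extends the $\Psi$-concave majorant of Jagers and of Kami\'nska and Kubiak. Finally we show that, over a nonatomic measure, every $C_X$ has the diametral diameter two property and is weakly almost square, while the strong diameter two property fails already for $X=L_p$, $1<p<\infty$.
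\end{abstract}

\maketitle

\section{Introduction}

The problem of identifying the duals of Ces\`aro spaces goes back to 1968, and it has been treated in two ways. The first asks for the exact dual norm. Jagers \cite{J} found it for weighted Ces\`aro sequence spaces. Kami\'nska and Kubiak \cite{KK} found it for the function space $C_{p,w}$, normed by $\|w(x)\int_0^x|g|\|_{L_p(0,l)}$, where $1<p<\infty$ and $w>0$. They assume that $\Psi(x)=\int_x^lw^p$ is finite and unbounded on $(0,l)$, and they prove that the norm of $f$ in the dual is $\|\hat f'/w\|_q$. Here $q=p/(p-1)$, and $\hat f$ is the essential $\Psi$-concave majorant of $f$, which has to vanish at $l$. The case $p=\infty$ is due to Luxemburg and Zaanen \cite{LZ}; see \cite{LM} for weights and for further history.

The second way allows an equivalent norm. After the work of Bennett \cite{B}, Kerman, Milman and Sinnamon \cite{KMS}, and Astashkin and Maligranda \cite{AM}, the most general results of this kind are those of Le\'snik and Maligranda \cite{LM}. They concern the space $CY$ normed by $\|\frac1x\int_0^x|g|\|_Y$. On $(0,\infty)$ its K\"othe dual consists of the functions with a decreasing majorant in $Y'$, provided that the Ces\`aro operator and a suitable dilation are bounded on the lattice $Y$. On $(0,1)$ a weighted variant holds for symmetric $Y$ with the Fatou property on which the Ces\`aro and Copson operators are bounded. We know of no isometric description beyond weighted $L_p$ and $\ell_p$ spaces, not even for Ces\`aro--Orlicz spaces.

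In this paper we find the exact dual norm for every lattice. Let $I=(0,l)$, $0<l\leqslant\infty$, and put $I_x=[x,l)$ and $e_x=\chi_{I_x}$. Let $\mu$ and $\nu$ be $\sigma$-finite Borel measures on $I$. For a Banach function lattice $X\subset L_0(\nu)$ define
\[
Vg(t)=\int_{(0,t]}|g|\,d\mu,\qquad C_X=\{g\in L_0(\mu):Vg\in X\},\qquad \|g\|_{C_X}=\|Vg\|_X .
\]
To make this a norm we assume throughout that $\nu(I_x)>0$ for all $x\in I$. Weights are absorbed into $X$ or $\nu$. Lebesgue measure $m$ then gives $C_{p,w}$ and $CY$, and counting measure on $\N$ gives the sequence spaces. Theorem \ref{general} states that, for every $X$,
\begin{equation}\label{intro1}
\|f\|_{(C_X)'}=\min\{\|\xi\|:0\leqslant\xi\in X^*,\ |f(x)|\leqslant\xi(e_x)\text{ for a.e. $x$ with }e_x\in X\}.
\end{equation}
One may replace $X^*$ by $X'$ when the functions $e_x$ are order continuous. In general one may not, even if $X$ has the Fatou property, and we give the correct formula in terms of $X'$ for that case.

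When $X$ is the Musielak--Orlicz space of an arbitrary convex function $\varphi$, we solve this extremal problem. Put
\begin{equation}\label{intro2}
\Psi_s(x)=\int_{I_x}\varphi'(t,s)\,d\nu(t),\qquad \E(f)=\int_0^\infty\big\|(|f|-\Psi_s)_+\big\|_{L_\infty(\mu)}\,ds .
\end{equation}
Theorem \ref{main} states that, for the Luxemburg norm, the functional with integral part $f$ and singular part $S$ has norm
\[
\inf_{k>0}\frac{1+\E(kf)}{k}+\|S\| .
\]
No $\Delta_2$ condition is needed, and $\varphi$ may take the value $\infty$. The theorems of Jagers and of Kami\'nska and Kubiak correspond to $\varphi(t,r)=r^p/p$.

Section 2 deals with majorants and does not involve the lattice $X$. Its first lemma is a form of Sinnamon's theorem on the least decreasing majorant \cite[Theorem 2.1]{S03}. We then compute a conjugate modular one level set at a time, an idea familiar from isotonic optimization \cite{BB,HQ}, and we construct the optimal majorant.

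Section 3 contains the two duality theorems. The separation argument behind \eqref{intro1} is of the kind used for the dual definition of capacity \cite[Section 2.5]{AH}. Our treatment of singular functionals is modelled on And\^o's theorem for Orlicz spaces \cite{A}, although the Ces\`aro modular is not orthogonally additive.

Section 4 concerns the unit ball. Slices of the ball of $C_{p,w}$ have diameter $2$ by \cite{KK}, and Kubiak \cite{Ku} extended this to relatively weakly open sets. Rodr\'iguez and Rueda Zoca \cite{RR} proved that $CY$ is weakly almost square for order continuous symmetric $Y$ on $[0,1]$. We obtain this and the diametral diameter two property for every $X$. Section 5 collects special cases and consequences.

All spaces are real, and monotonicity is meant in the wide sense. By $L_0(\mu)$ we denote the classes of real valued measurable functions. A \emph{Banach function lattice} is an order ideal of such a space with a complete monotone norm. Its \emph{K\"othe dual} $X'$ is given by $\|h\|_{X'}=\sup\{\int|vh|:\|v\|_X\leqslant1\}$. An element $v$ is \emph{order continuous} if $|v|\geqslant v_n\downarrow0$ implies $\|v_n\|\to0$. The lattice has the \emph{Fatou property} if $0\leqslant v_n\uparrow v$ and $\sup\|v_n\|<\infty$ imply $v\in X$ and $\|v_n\|\uparrow\|v\|$. In that case $X''=X$ isometrically, by the Lorentz--Luxemburg theorem \cite[Section 71]{Z}. The space $C_X$ is itself a Banach function lattice, its completeness following from $V(\sum|g_n|)=\sum Vg_n$. The supremum of an empty set of nonnegative numbers is $0$, and its infimum is $\infty$.

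\section{Decreasing majorants and $\varphi$-concave majorants}

For $f\in L_0(\mu)$ and $x\in I$ let $\tilde f(x)=\|fe_x\|_{L_\infty(\mu)}$. This function is decreasing, and $|f|\leqslant\tilde f$ $\mu$-a.e. Indeed, for each rational $r$ the set $\{\tilde f<r\}$ is a countable union of intervals $I_x$, on each of which $|f|<r$ a.e. Hence, if $J\subset I$ is an interval with right endpoint $l$ and $H:J\to[0,\infty]$ is decreasing, then
\begin{equation}\label{least}
|f|\leqslant H\ \ \mu\text{-a.e. on }J\quad\Longleftrightarrow\quad\tilde f\leqslant H\ \text{ everywhere on }J .
\end{equation}

Let $\St$ be the cone of all functions $u=\sum_{i=1}^nc_ie_{x_i}$ with $n\geqslant0$ and $c_i>0$, regarded as defined everywhere on $I$. For such $u$ put
\[
\langle f,u\rangle=\sum_{i=1}^nc_i\tilde f(x_i).
\]
This depends only on the jumps of $u$, and it is additive and positively homogeneous in $u$.

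\begin{Lemma}\label{steps}
Let $f\in L_0(\mu)$.
\begin{enumerate}[{\rm(a)}]
\item If $u\in\St$ and $c<\langle f,u\rangle$, then there is $g\in L_0(\mu)$ with $Vg\leqslant u$ on $I$ and $\int|fg|\,d\mu>c$.
\item If $g\in L_0(\mu)$ and $c<\int|fg|\,d\mu$, then there is $u\in\St$ with $u\leqslant Vg$ on $I$ and $\langle f,u\rangle>c$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Discard the terms of $u$ with $\tilde f(x_i)=0$, and choose $0<d_i<\tilde f(x_i)$ with $\sum c_id_i>c$. There are sets $A_i\subset I_{x_i}$ with $0<\mu(A_i)<\infty$ on which $|f|>d_i$. Take $g=\sum c_i\chi_{A_i}/\mu(A_i)$.

(b) We may assume $c\geqslant0$. Let $G=Vg$ and consider the open set
\[
D=\{(r,s)\in(0,\infty)^2:\tilde f(x)>r\text{ and }G(x)>s\text{ for some }x\in I\}.
\]
Since $\{\tilde f>r\}$ is an initial subinterval of $I$, the section of $D$ at $r$ has length
\[
\sup\{G(x):\tilde f(x)>r\}=\int_{\{\tilde f>r\}}|g|\,d\mu .
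\]
The section at $s$ has length $M(s)=\sup\{\tilde f(x):G(x)>s\}$. By Tonelli's theorem,
\[
c<\int\tilde f|g|\,d\mu=\int_0^\infty M(s)\,ds .
\]
As $M$ is decreasing, there are $\delta>0$ and $n$ with $M(n\delta)>0$ and $\delta\sum_{i=1}^nM(i\delta)>c$. Choose $x_i$ with $G(x_i)>i\delta$ and $\delta\sum\tilde f(x_i)>c$, and let $u=\delta\sum e_{x_i}$. If $u(t)>0$ and $i$ is the largest index with $x_i\leqslant t$, then $u(t)\leqslant i\delta<G(x_i)\leqslant G(t)$.
\end{proof}

A \emph{Musielak--Orlicz function} is a function $\varphi:I\times[0,\infty)\to[0,\infty]$, Borel in the first variable, such that each $\varphi(t,\cdot)$ is convex, left continuous, zero at $0$, and neither identically $0$ nor identically $\infty$ on $(0,\infty)$. We set $\varphi(t,\infty)=\infty$. Let $\varphi'(t,s)$ be the left derivative in $s$, taken to be $\infty$ where $\varphi(t,s)=\infty$. It increases with $s$, and $\varphi$ and its conjugate $\varphi^*(t,v)=\sup_{r\geqslant0}(rv-\varphi(t,r))$ satisfy
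\begin{equation}\label{layers}
\varphi(t,r)=\int_0^r\varphi'(t,s)\,ds,\qquad\varphi^*(t,v)=\int_0^\infty(v-\varphi'(t,s))_+\,ds .
\end{equation}
Fix such a function and write
\[
I_\varphi(u)=\int_I\varphi(t,|u(t)|)\,d\nu(t),\qquad\rho(g)=I_\varphi(Vg).
\]
With $\Psi_s$ as in \eqref{intro2}, let $E_f(s)=\|(|f|-\Psi_s)_+\|_{L_\infty(\mu)}$, so that $\E(f)=\int_0^\infty E_f(s)\,ds$. The function $E_f$ is decreasing. By \eqref{least},
\begin{equation}\label{Ef}
E_f(s)=\min\{c\in[0,\infty]:\tilde f\leqslant\Psi_s+c\text{ on }I\}.
\end{equation}

\begin{Proposition}\label{conjugate}
For every $f\in L_0(\mu)$,
\[
\sup\Big\{\int|fg|\,d\mu-\rho(g):\rho(g)<\infty\Big\}=\E(f).
\]
\end{Proposition}

\begin{proof}
By Lemma \ref{steps} and the monotonicity of $I_\varphi$, the left side equals the supremum of $\langle f,u\rangle-I_\varphi(u)$ over all $u\in\St$ with $I_\varphi(u)<\infty$.

Let $u=\sum c_ie_{x_i}$ with $x_1<\dots<x_n$, and put $s_0=0$ and $s_i=c_1+\dots+c_i$. By \eqref{layers},
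\[
\varphi(t,u(t))=\sum_{i=1}^ne_{x_i}(t)\int_{s_{i-1}}^{s_i}\varphi'(t,s)\,ds,
\qquad\text{so}\qquad
I_\varphi(u)=\sum_{i=1}^n\int_{s_{i-1}}^{s_i}\Psi_s(x_i)\,ds .
\]
Now \eqref{Ef} gives
\[
\langle f,u\rangle=\sum_{i=1}^n\int_{s_{i-1}}^{s_i}\tilde f(x_i)\,ds\leqslant I_\varphi(u)+\E(f).
\]

For the reverse inequality take $\delta>0$ and $n$ with $E_f(n\delta)>0$, and numbers $0<d_i<E_f(i\delta)$ for $i\leqslant n$. By \eqref{Ef} there are points $x_i$, not necessarily in increasing order, with
\[
\tilde f(x_i)>\Psi_{i\delta}(x_i)+d_i .
\]
In particular $\Psi_{i\delta}(x_i)<\infty$. Let $u=\delta\sum e_{x_i}$. Given $t$, let $i_1<\dots<i_k$ be the indices $i$ with $x_i\leqslant t$. Since $i_j\geqslant j$,
\[
\varphi(t,u(t))=\varphi(t,k\delta)\leqslant\delta\sum_{j=1}^k\varphi'(t,j\delta)\leqslant\delta\sum_{i=1}^ne_{x_i}(t)\varphi'(t,i\delta).
\]
Integrating, we get $I_\varphi(u)\leqslant\delta\sum\Psi_{i\delta}(x_i)<\infty$, and so $\langle f,u\rangle-I_\varphi(u)\geqslant\delta\sum d_i$. Because $E_f$ is decreasing, the supremum of the sums $\delta\sum d_i$ is $\E(f)$.
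\end{proof}

We next represent $\E(f)$ by a single majorant of $f$.

\begin{Definition}
The \emph{$\varphi$-concave majorant} of $f\in L_0(\mu)$ is
\[
\hat f(x)=\inf_{s>0}\big(\Psi_s(x)+E_f(s)\big),\qquad x\in I .
\]
\end{Definition}

By \eqref{Ef} we have $\tilde f\leqslant\hat f$. Observe also that if $h\geqslant0$ and $|f(x)|\leqslant\int_{I_x}h\,d\nu$ for $\mu$-a.e. $x\in I$, then the definition of $E_f$ gives
\begin{equation}\label{competitor}
E_f(s)\leqslant\int_I(h(t)-\varphi'(t,s))_+\,d\nu(t),\qquad s>0 .
\end{equation}
The next result shows that $\hat f$ gives equality for all $s$ at once.

\begin{Proposition}\label{majorant}
Suppose that $\Psi_s(x)<\infty$ for all $s>0$ and $x\in I$. Let $E_f(s)\to0$ as $s\to\infty$, which is the case if $\E(f)<\infty$. Then there is a unique $0\leqslant h_f\in L_0(\nu)$ with $\hat f(x)=\int_{I_x}h_f\,d\nu$ for all $x\in I$. Moreover,
\[
\int_I(h_f(t)-\varphi'(t,s))_+\,d\nu(t)=E_f(s)\quad(s>0),\qquad\int_I\varphi^*(t,h_f(t))\,d\nu(t)=\E(f).
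\]
\end{Proposition}

\begin{proof}
Each $\Psi_s$ is decreasing and left continuous, hence upper semicontinuous, and it tends to $0$ at $l$. Therefore $\hat f$ is finite, decreasing and left continuous, and its limit at $l$ is $\inf E_f=0$. Thus $\hat f(x)=\lambda(I_x)$ for a unique Borel measure $\lambda$ on $I$.

Fix $s$ with $E_f(s)<\infty$. Then $v:=\hat f-\Psi_s=\min(\alpha,\beta)$, where
\[
\alpha=\inf_{0<r\leqslant s}\big(\Psi_r-\Psi_s+E_f(r)\big),\qquad\beta=\inf_{r\geqslant s}\big(\Psi_r-\Psi_s+E_f(r)\big).
\]
Since $\varphi'(t,r)$ increases with $r$, the function $\alpha$ is increasing, $\beta$ is decreasing, and $0\leqslant\beta\leqslant E_f(s)$. For $x<y$ we have
\[
\lambda([x,y))-\int_{[x,y)}\varphi'(t,s)\,d\nu(t)=v(x)-v(y)\leqslant\beta(x)-\beta(y).
\]
Indeed, this is clear if $v(y)=\beta(y)$, and otherwise $v(x)-v(y)\leqslant\alpha(x)-\alpha(y)\leqslant0$. Summing, we obtain
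\begin{equation}\label{measure}
\lambda(A)\leqslant\int_A\varphi'(t,s)\,d\nu(t)+E_f(s)
\end{equation}
for every finite disjoint union $A$ of intervals $[x,y)$. Both measures in \eqref{measure} are finite on each $[a,b)\subset I$. By the monotone class theorem, and then by monotone convergence, \eqref{measure} holds for all Borel sets $A\subset I$.

If $\nu(A)=0$, then letting $s\to\infty$ in \eqref{measure} gives $\lambda(A)=0$. So $\lambda$ has a density $h_f$ with respect to $\nu$. Apply \eqref{measure} to $A=I_x\cap\{h_f>\varphi'(\cdot,s)\}$ and let $x\to0$. This gives $\int(h_f-\varphi'(\cdot,s))_+\,d\nu\leqslant E_f(s)$, an inequality which is trivial when $E_f(s)=\infty$. The opposite inequality is \eqref{competitor}. Integration in $s$ and \eqref{layers} give the last formula.
\end{proof}

\begin{Remark}\label{KKremark}
Let $\mu=m$, $d\nu=w^p\,dt$ and $\varphi(t,r)=r^p/p$, with $p$ and $w$ as in \cite{KK}. Then $\Psi_s=s^{p-1}\Psi$, so $\hat f$ is the infimum of all functions $A\Psi+B$ that majorize $|f|$ a.e., with $A>0$ and $B\geqslant0$. By \cite[Section 2]{KK} this is the essential $\Psi$-concave majorant of $f$, and $h_f=-\hat f'/w^p$.
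\end{Remark}

\section{Description of the dual spaces}

Let $X\subset L_0(\nu)$ be a Banach function lattice and let $J=\{x\in I:e_x\in X\}$. For $g\in C_X$ we have $Vg(x)e_x\leqslant Vg$. Hence $Vg$ is finite on $I$, and $g$ vanishes a.e. outside $J$. We assume that $J\ne\emptyset$, since otherwise $C_X=\{0\}$. Then $J$ is an interval with right endpoint $l$, and we identify elements of $(C_X)'$ that agree on $J$.

Fix compact intervals $K_n\uparrow J$. Let $C_b$ be the set of $\mu$-integrable functions that vanish outside some $K_n$. Then $C_b\subset C_X$, and $g\chi_{K_n}\in C_b$ for every $g\in C_X$. We call $S\in(C_X)^*$ \emph{singular} if it vanishes on $C_b$. For $f\in(C_X)'$ we write $F_f(g)=\int fg\,d\mu$. The goals of this section are Theorems \ref{general} and \ref{main}. We begin with two standard lemmas.

\begin{Lemma}\label{decomposition}
Every $F\in(C_X)^*$ can be written uniquely as $F=F_f+S$, with $f\in(C_X)'$ and $S$ singular. If $C_X$ is order continuous, then $S=0$.
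\end{Lemma}

\begin{proof}
If $x\in J$ and $g$ vanishes outside $I_x$, then
\begin{equation}\label{L1}
\|g\|_{C_X}\leqslant\|e_x\|_X\|g\|_{L_1(\mu)} .
\end{equation}
So $F$ is bounded on each $L_1(K_n,\mu)$, and there is a unique $f$ on $J$ with $F(g)=\int fg\,d\mu$ for all $g\in C_b$. For $g\in C_X$,
\[
\int_{K_n}|fg|\,d\mu=F(|g|\chi_{K_n}\sign f)\leqslant\|F\|\,\|g\|_{C_X} .
\]
Hence $f\in(C_X)'$ and $F-F_f$ is singular. If $C_X$ is order continuous, then $C_b$ is dense in it.
\end{proof}

\begin{Lemma}\label{HB}
Let $P$ be a convex cone containing $0$. Let $T:P\to X_+$ and $L:P\to[0,\infty)$ be additive and positively homogeneous, with $L(u)\leqslant N\|Tu\|_X$ for all $u\in P$. Then there is $0\leqslant\xi\in X^*$ with $\|\xi\|\leqslant N$ and $L(u)\leqslant\xi(Tu)$ for all $u\in P$.
\end{Lemma}

\begin{proof}
For $v\in X$ put $Q(v)=\inf_{u\in P}\big(N\|(v+Tu)_+\|_X-L(u)\big)$. Since $Tu\leqslant(v+Tu)_++|v|$, we have $-N\|v\|_X\leqslant Q(v)\leqslant N\|v_+\|_X$. The functional $Q$ is sublinear, so there is a linear $\xi\leqslant Q$. The upper bound for $Q$ shows that $\xi\geqslant0$ and $\|\xi\|\leqslant N$. Finally, $\xi(-Tu)\leqslant Q(-Tu)\leqslant-L(u)$.
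\end{proof}

\begin{Theorem}\label{general}
Let $X\subset L_0(\nu)$ be any Banach function lattice and let $f\in L_0(\mu)$.
\begin{enumerate}[{\rm(a)}]
\item We have
\begin{align*}
\|f\|_{(C_X)'}&=\sup\{\langle f,u\rangle:u\in\St,\ \|u\|_X\leqslant1\}\\
&=\min\{\|\xi\|:0\leqslant\xi\in X^*,\ |f(x)|\leqslant\xi(e_x)\text{ for $\mu$-a.e. }x\in J\}.
\end{align*}
\item If $e_x$ is an order continuous element of $X$ for every $x\in J$, then
\[
\|f\|_{(C_X)'}=\min\Big\{\|h\|_{X'}:h\geqslant0,\ |f(x)|\leqslant\int_{I_x}h\,d\nu\text{ for $\mu$-a.e. }x\in J\Big\}.
\]
\item If $X$ has the Fatou property, then
\[
\|f\|_{(C_X)'}=\sup_{D\subset J\text{ finite}}\ \inf\Big\{\|h\|_{X'}:h\geqslant0,\ \tilde f(x)\leqslant\int_{I_x}h\,d\nu\text{ for }x\in D\Big\}.
\]
\item For every $F\in(C_X)^*$,
\[
\|F\|=\min\{\|\xi\|:0\leqslant\xi\in X^*,\ |F(g)|\leqslant\xi(Vg)\text{ for all }g\in C_X\}.
\]
\end{enumerate}
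\end{Theorem}

\begin{proof}
Write $N=\|f\|_{(C_X)'}$.

(a) The first equality is immediate from Lemma \ref{steps}. By \eqref{least}, the condition on $\xi$ means that $\tilde f(x)\leqslant\xi(e_x)$ for all $x\in J$. Equivalently, $\langle f,u\rangle\leqslant\xi(u)$ for all $u\in\St$ that belong to $X$. Every such $\xi$ therefore has $\|\xi\|\geqslant N$. If $N<\infty$, then Lemma \ref{HB} with $P=\St\cap X$, $Tu=u$ and $L(u)=\langle f,u\rangle$ provides such a $\xi$ with $\|\xi\|\leqslant N$.

(b) Each admissible $h\in X'$ defines an admissible $\xi$ of the same norm. Conversely, let $\xi$ be admissible. For $x\in J$ the set function $A\mapsto\xi(\chi_A)$ is countably additive on the Borel subsets of $I_x$, and it vanishes on $\nu$-null sets. So there is $h\geqslant0$, zero outside $J$, with $\xi(\chi_A)=\int_Ah\,d\nu$ for all such $x$ and $A$. In particular $\xi(e_x)=\int_{I_x}h\,d\nu$. For $0\leqslant v\in X$, approximate $v\chi_J$ from below by simple functions supported in the intervals $I_x$, $x\in J$. This gives $\int vh\,d\nu\leqslant\xi(v)$, so $\|h\|_{X'}\leqslant\|\xi\|$.

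(c) Let $u\in\St\cap X$ have its jumps in $D$, and let $h$ be admissible for $D$. Then $\langle f,u\rangle\leqslant\int uh\,d\nu\leqslant\|u\|_X\|h\|_{X'}$, so the right side is at least $N$. Conversely, let $N<\infty$ and let $\xi$ attain the minimum in (a). By the Lorentz--Luxemburg theorem $X'$ norms $X$, so its unit ball is weak$^*$ dense in that of $X^*$. Hence, for finite $D\subset J$ and $0<\theta<1$, there is $h$ with $\|h\|_{X'}\leqslant N$ and $\int_{I_x}|h|\,d\nu\geqslant\theta\xi(e_x)\geqslant\theta\tilde f(x)$ for all $x\in D$. The function $|h|/\theta$ is admissible for $D$, and we let $\theta\to1$.

(d) Every admissible $\xi$ has $\|\xi\|\geqslant\|F\|$. For the converse apply Lemma \ref{HB} to the positive cone of $C_X$, with $T=V$ and with $L$ the modulus of $F$ in the Banach lattice $(C_X)^*$.
\end{proof}

\begin{Remark}
The hypothesis in (b) cannot be replaced by the Fatou property, even if we ask only for an infimum. Let $l=1$ and $\mu=\nu=m$. If $\|u\|_X=\|u(t)/t\|_\infty$, then $C_X$ is the classical space $Ces_\infty[0,1]$. The function $f=1$ has dual norm $1$, but no $h\in X'$ is admissible, because $\int_x^1h\to0$ as $x\to1$.

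The failure is not confined to the endpoint. Let $\|u\|_X=\|wu\|_\infty$, where $w=1$ on $(0,\frac12)$ and $w=\epsilon<1$ on $[\frac12,1)$. Then $f=\chi_{(0,1/2)}$ has dual norm $1$. Every admissible $h$ satisfies $\int_{1/2}^1h\geqslant1$, and so $\|h\|_{X'}\geqslant1/\epsilon$.
\end{Remark}

For the rest of this section $X$ is the Musielak--Orlicz space \cite{M} of all $u$ with $I_\varphi(ku)<\infty$ for some $k>0$. We write $C_\varphi$ and $C_\varphi^o$ for $C_X$ with the equivalent Luxemburg and Orlicz--Amemiya norms
\[
\|g\|_{C_\varphi}=\inf\{\lambda>0:\rho(g/\lambda)\leqslant1\},\qquad\|g\|_{C_\varphi^o}=\inf_{k>0}\frac{1+\rho(kg)}{k}.
\]
For $F\in(C_\varphi)^*$ put $\rho^*(F)=\sup\{F(g)-\rho(g):\rho(g)<\infty\}$. The next lemma is a known fact about convex modulars.

\begin{Lemma}\label{norms}
For $F\in(C_\varphi)^*$,
\[
\|F\|_{(C_\varphi)^*}=\inf_{k>0}\frac{1+\rho^*(kF)}{k},\qquad\|F\|_{(C_\varphi^o)^*}=\inf\{\lambda>0:\rho^*(F/\lambda)\leqslant1\}.
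\]
\end{Lemma}

\begin{proof}
The second norm is at most $\lambda$ exactly when $F(kg)\leqslant\lambda(1+\rho(kg))$ for all $g$ and $k$, that is, when $\rho^*(F/\lambda)\leqslant1$.

The unit ball of $C_\varphi$ is $\{\rho\leqslant1\}$, so $kF(g)\leqslant\rho(g)+\rho^*(kF)$ gives ``$\leqslant$'' in the first formula. The function $v(c)=\sup\{F(g):\rho(g)\leqslant c\}$ is finite, increasing and concave on $[0,\infty)$, and $v(1)=\|F\|$. So there is $\lambda\geqslant0$ with $v(c)\leqslant\|F\|+\lambda(c-1)$ for all $c$. For $k=1/(\lambda+\epsilon)$ and $\rho(g)<\infty$ we get $F(g)-\rho(g)/k\leqslant\|F\|-\lambda$. Hence $(1+\rho^*(kF))/k\leqslant\|F\|+\epsilon$.
\end{proof}

\begin{Lemma}\label{splitting}
Let $F=F_f+S$ with $S$ singular, and let $\sigma(S)=\sup\{S(g):\rho(g)<\infty\}$. Then $\rho^*(F)=\E(f)+\sigma(S)$.
\end{Lemma}

\begin{proof}
Proposition \ref{conjugate} gives $\rho^*(F_f)=\E(f)$, so ``$\leqslant$'' is clear. It remains to show that
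\begin{equation}\label{glue}
\rho^*(F)\geqslant F_f(g_1)-\rho(g_1)+S(g_2)
\end{equation}
whenever $\rho(g_1)$ and $\rho(g_2)$ are finite. Replacing $g_1$ by $g_1\chi_{K_j}$ and letting $j\to\infty$, we may assume that $g_1\in C_b$. Choose $a\in J$ such that $g_1$ vanishes outside $I_a$, and $c>0$ with $I_\varphi(ce_a)<\infty$. Put
\[
G_1=Vg_1,\quad G_2=Vg_2,\quad G=\max(G_1,G_2,ce_a),\quad R_n=V(g_2\chi_{I\setminus K_n}).
\]
Then $I_\varphi(G)<\infty$, $R_n\leqslant G_2$, and $R_n\downarrow0$ pointwise.

Fix $\epsilon>0$, and let $M=\|g_1\|_{L_1(\mu)}$ and $U=\{G_2\leqslant M/\epsilon\}$. The set $U$ is an initial subinterval of $I$ on which $g_2$ is integrable. Hence $R_n\leqslant\epsilon c$ on $U$ for all large $n$. For these $n$,
\[
G_1+R_n\leqslant(1+\epsilon)G\quad\text{on }I .
\]
Indeed, $G_1=0$ on $(0,a)$; on $I_a\cap U$ we have $R_n\leqslant\epsilon G$; and outside $U$ we have $G_1\leqslant M\leqslant\epsilon G$.

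Let $z_n=(g_1+g_2\chi_{I\setminus K_n})/(1+\epsilon)$, so that $Vz_n\leqslant(G_1+R_n)/(1+\epsilon)\leqslant G$ for large $n$. If $G_1(t)>0$, then eventually $Vz_n(t)\leqslant G_1(t)$. If $G_1(t)=0$, then $Vz_n(t)\to0$ and so $\varphi(t,Vz_n(t))\to0$. The reverse Fatou lemma now gives $\limsup\rho(z_n)\leqslant\rho(g_1)$. Since $S$ vanishes on $C_b$ and $fg_2$ is integrable,
\[
(1+\epsilon)F(z_n)=F_f(g_1)+F_f(g_2\chi_{I\setminus K_n})+S(g_2)\longrightarrow F_f(g_1)+S(g_2).
\]
Letting $n\to\infty$ and then $\epsilon\to0$ in $\rho^*(F)\geqslant F(z_n)-\rho(z_n)$ proves \eqref{glue}.
\end{proof}

These lemmas combine into the explicit description of the dual.

\begin{Theorem}\label{main}
Let $\varphi$ be any Musielak--Orlicz function and let $\E$ be given by \eqref{intro2}. A function $f$ belongs to $(C_\varphi)'$ if and only if $\E(kf)<\infty$ for some $k>0$. Every bounded linear functional on $C_\varphi$ has a unique representation $F=F_f+S$ with $f\in(C_\varphi)'$ and $S$ singular, and
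\begin{align*}
\|F\|_{(C_\varphi)^*}&=\inf_{k>0}\frac{1+\E(kf)}{k}+\|S\|,\\
\|F\|_{(C_\varphi^o)^*}&=\inf\Big\{\lambda>0:\E(f/\lambda)+\frac{\|S\|}{\lambda}\leqslant1\Big\}.
\end{align*}
Here $\|S\|=\sup\{S(g):\rho(g)<\infty\}$ is the norm of $S$ in both dual spaces. If all the functions $\Psi_s$ are finite and $\E(f)<\infty$, then $\E(f)=\int_I\varphi^*(t,h_f(t))\,d\nu(t)$, where $h_f=-d\hat f/d\nu$.
\end{Theorem}

\begin{proof}
The representation is Lemma \ref{decomposition}. By Lemma \ref{splitting}, $\rho^*(kF)=\E(kf)+k\sigma(S)$ for $k>0$. Inserting this in Lemma \ref{norms} gives both formulas, with $\sigma(S)$ in place of $\|S\|$. The case $f=0$ then shows that $\sigma(S)$ is the norm of $S$ in both duals.

The case $S=0$ shows that for each $f\in(C_\varphi)'$ some $\E(kf)$ is finite. Conversely, if $\E(kf)<\infty$, then Proposition \ref{conjugate} gives $k\int|fg|\,d\mu\leqslant1+\E(kf)$ on the unit ball of $C_\varphi$. The last assertion is part of Proposition \ref{majorant}.
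\end{proof}

\section{Diameter of weakly open subsets of the unit ball}

A Banach space $Z$ has the \emph{diametral diameter two property} \cite{BLR} if $\sup_{y\in W}\|z-y\|=2$ for every relatively weakly open subset $W$ of its unit ball and every $z\in W$ of norm one. This implies that all nonempty such sets $W$, and in particular all slices, have diameter $2$. The space is \emph{weakly almost square} \cite{ALL} if for every $z$ of norm one there is a weakly null sequence $(y_n)$ in the unit ball with $\|y_n\|\to1$ and $\|z\pm y_n\|\to1$.

Like Rodr\'iguez and Rueda Zoca \cite{RR}, we multiply by functions of Rademacher type. We adapt them to the dyadic levels of $Vg$, which removes the need for order continuity.

\begin{Theorem}\label{diam}
Let $\mu$ be nonatomic and let $X$ be any Banach function lattice with $C_X\ne\{0\}$. Then $C_X$ has the diametral diameter two property and is weakly almost square.
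\end{Theorem}

\begin{proof}
Let $\|g\|_{C_X}=1$. The function $G=Vg$ is finite and continuous, and $G(0^+)=0$. For a bounded Borel function $a$ on $[0,\infty)$ put $Ta=(a\circ G)g$. A change of variables gives $V(Ta)(t)=\int_0^{G(t)}|a|\,dm$. Therefore
\begin{equation}\label{transfer}
\inf_{r>0}\frac1r\int_0^r|a|\,dm\leqslant\|Ta\|_{C_X}\leqslant\sup_{r>0}\frac1r\int_0^r|a|\,dm .
\end{equation}

Fix an integer $N\geqslant2$. Let $v$ be the $1$-periodic function equal to $N-1$ on $[0,1/N)$ and to $-1$ on $[1/N,1)$. For $n\in\N$ set $a_n(0)=0$ and
\[
a_n(r)=v(N^n2^{-k}r)\quad\text{for }2^k\leqslant r<2^{k+1},\ k\in\mathbb Z,
\]
and let $y_n=Ta_n$. Each interval $(0,r)$ consists of full periods of $a_n$ and a remainder of length at most $N^{-n}r$. So the averages of $|a_n|$ and $|1\pm a_n|$ over $(0,r)$ converge, uniformly in $r$, to the integrals of $|v|$ and $|1\pm v|$ over $(0,1)$. By \eqref{transfer},
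\begin{equation}\label{limits}
\|g+y_n\|_{C_X}\to1,\qquad\|y_n\|_{C_X}\to2-2/N .
\end{equation}
When $N=2$ we also have $\|g-y_n\|_{C_X}\to1$ and $\|y_n\|_{C_X}=1$.

On each block $[2^k,2^{k+1})$ the functions $a_n$ are orthogonal, with mean square $N-1$. Hence, for finitely supported $(c_n)$, the integral of $|\sum c_na_n|$ over this block is at most $2^k\sqrt N\,\|(c_n)\|_{\ell_2}$. Summing over the blocks and using \eqref{transfer}, we get
\[
\Big\|\sum c_ny_n\Big\|_{C_X}\leqslant2\sqrt N\,\|(c_n)\|_{\ell_2}.
\]
Thus $(y_n)$ is the image of the unit vector basis of $\ell_2$ under a bounded operator, and so it is weakly null.

The case $N=2$ shows that $C_X$ is weakly almost square. For general $N$, \eqref{limits} shows that the unit vectors $(g+y_n)/\|g+y_n\|_{C_X}$ converge weakly to $g$, while their distances from $g$ tend to $2-2/N$. As $N$ is arbitrary, the proof is complete.
\end{proof}

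The theorem does not extend to convex combinations of slices.

\begin{Proposition}
Let $1<p<\infty$, $w>0$ and $C_{p,w}\ne\{0\}$. Then the unit ball of $C_{p,w}$ contains convex combinations of slices of arbitrarily small diameter. In particular, $C_{p,w}$ fails the strong diameter two property.
\end{Proposition}

\begin{proof}
Let $d\nu=w^p\,dt$ and $\Psi(x)=\nu(I_x)$. Near $l$ the function $\Psi$ is finite, continuous and positive, and it tends to $0$. So for all large $j$ there is $x_j$ with $\Psi(x_j)=2^{-jp}$. Put $u_j=2^je_{x_j}$ and $f_j=2^{-j}\chi_{(0,x_j)}$. Then $\|u_j\|_{L_p(\nu)}=1$, and $f_j$ has dual norm $1$ by Theorem \ref{general}(a).

Let $0<\eta<1$, and let $g$ lie in the slice $\{g:\|g\|\leqslant1,\ \int f_jg\,dm>1-\eta\}$. Then $Vg\geqslant(1-\eta)u_j$, and hence
\[
\|Vg-(1-\eta)u_j\|_{L_p(\nu)}^p\leqslant1-(1-\eta)^p\leqslant p\eta .
\]
For $n$ distinct indices $j$ we have $\sum u_j\leqslant2\max u_j\leqslant2(\sum u_j^p)^{1/p}$. Every element of the average of the corresponding $n$ slices therefore has norm at most $2n^{1/p-1}+(p\eta)^{1/p}$.
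\end{proof}

\section{Final conclusions}

We first specialize to Lebesgue spaces, for the whole range of exponents and for arbitrary measures. The result gives the best constant in the reverse Hardy inequality $\int|fg|\,d\mu\leqslant C\|Vg\|_X$; two-sided estimates for such inequalities are in \cite{EGO}. Parts (a) and (c) are known for the usual measures and are listed for completeness.

\begin{Corollary}
Let $\Psi(x)=\nu(I_x)\in(0,\infty]$ and $f\in L_0(\mu)$.
\begin{enumerate}[{\rm(a)}]
\item If $X=L_p(\nu)$ and $0<p\leqslant1$, then $\|f\|_{(C_X)'}=\|f/\Psi^{1/p}\|_{L_\infty(\mu)}$.
\item If $X=L_p(\nu)$, $1<p<\infty$ and $q=p/(p-1)$, then
\[
\|f\|_{(C_X)'}^q=q(q-1)\int_0^\infty r^{q-2}\big\|(|f|-r\Psi)_+\big\|_{L_\infty(\mu)}\,dr .
\]
If $\Psi$ and this integral are finite, then $\|f\|_{(C_X)'}=\|h_f\|_{L_q(\nu)}$, where $h_f$ is taken for $\varphi(t,r)=r^p/p$.
\item If $\|u\|_X=\|wu\|_{L_\infty(\nu)}$ with $w>0$, then
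\[
\|f\|_{(C_X)'}=\int_0^\infty\sup\{\tilde f(x):x\in J,\ s\|e_x\|_X\leqslant1\}\,ds .
\]
\end{enumerate}
\end{Corollary}

\begin{proof}
The first equality in Theorem \ref{general}(a) uses only Lemma \ref{steps}, so it holds for quasi-norms too. Part (a) follows from it, from \eqref{least}, and from the inequality $\|\sum c_ie_{x_i}\|_p\geqslant\sum c_i\Psi(x_i)^{1/p}$ for $p\leqslant1$.

For (b) take $\varphi(t,r)=r^p/p$. Proposition \ref{conjugate} gives $\E(f)=\|f\|_{(C_X)'}^q/q$. Now substitute $r=s^{p-1}$ in \eqref{intro2}, and use Proposition \ref{majorant} for the second claim.

For (c) apply Proposition \ref{conjugate} with $\varphi(t,r)=0$ for $rw(t)\leqslant1$ and $\varphi(t,r)=\infty$ otherwise.
\end{proof}

By Remark \ref{KKremark}, the second claim in (b) contains the norm formula of \cite{KK}. For Ces\`aro--Orlicz spaces we take $\varphi(t,r)=\Phi(r/t)$ in Theorem \ref{main}.

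\begin{Corollary}
Let $\Phi$ be any Orlicz function, and give the Ces\`aro--Orlicz space the Luxemburg norm. Its K\"othe dual norm is $\inf_{k>0}(1+\E(kf))/k$, where
\[
\E(f)=\int_0^\infty\esssup_{0<x<l}\Big(|f(x)|-\int_{s/l}^{s/x}\frac{\Phi'(r)}{r}\,dr\Big)_+ds
\]
for functions on $(0,l)$, and
\[
\E(f)=\int_0^\infty\sup_{n\in\N}\Big(|f(n)|-\sum_{j\geqslant n}\frac{\Phi'(s/j)}{j}\Big)_+ds
\]
for sequences.
\end{Corollary}

The ordinary $\Psi$-concave majorant remains optimal when $X$ is rearrangement invariant with respect to $\nu$. This parallels Sinnamon's description of down spaces by level functions \cite{S94}.

\begin{Corollary}
Let $\nu$ be nonatomic, with $\nu(I_x)<\infty$ for all $x$. Let $X$ be a rearrangement invariant space over $\nu$ in the sense of \cite{BS}, whose fundamental function tends to $0$ at $0$. Define $E_f$ and $h_f$ using $\varphi(t,r)=r^2/2$. Then $f\in(C_X)'$ if and only if $E_f(s)\to0$ as $s\to\infty$ and $h_f\in X'$. In that case $\|f\|_{(C_X)'}=\|h_f\|_{X'}$.
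\end{Corollary}

\begin{proof}
Here $J=I$ and Theorem \ref{general}(b) applies. When $E_f(s)\to0$, the function $h_f$ is admissible there, so $\|f\|_{(C_X)'}\leqslant\|h_f\|_{X'}$.

Conversely, let $f\in(C_X)'$ and let $h$ be a minimizer. Since $X'\subset L_1+L_\infty$, \eqref{competitor} gives $E_f(s)\leqslant\int(h-s)_+\,d\nu\to0$. By Proposition \ref{majorant}, $\int(h_f-s)_+\,d\nu\leqslant\int(h-s)_+\,d\nu$ for all $s>0$. The decreasing rearrangement satisfies $\int_0^\tau h^*=\inf_{s>0}(\tau s+\int(h-s)_+\,d\nu)$, and therefore $\int_0^\tau h_f^*\leqslant\int_0^\tau h^*$ for all $\tau>0$. The norm of $X'$ is monotone under this relation \cite[Theorem II.4.6]{BS}, so $\|h_f\|_{X'}\leqslant\|h\|_{X'}$.
\end{proof}

The order continuous elements of $C_X$ form the closure of $C_b$, by \eqref{L1}. Their annihilator is thus the space of singular functionals. The first formula of Theorem \ref{main} and Theorem \ref{diam} now give two geometric consequences.

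\begin{Corollary}
For every Musielak--Orlicz function $\varphi$, the order continuous elements form an $M$-ideal in $C_\varphi$.
\end{Corollary}

\begin{Corollary}
If $\mu$ is nonatomic and $C_X\ne\{0\}$, then the unit ball of $C_X$ has no denting or strongly exposed points. The space $C_X$ is not locally uniformly convex and fails the Radon--Nikodym property.
\end{Corollary}

For Lebesgue measure the last of these assertions was obtained by another method in \cite{KKM}.

For a general lattice our description is an extremal problem rather than a closed formula. We have no closed formula, for example, for $CY$ with an arbitrary symmetric $Y$. The following observation shows why some such limitation is to be expected: the dual norm can be an arbitrary Fatou norm of $\tilde f$.

\begin{Proposition}
Let $\mu=\nu=m$. Let $Y$ be a Banach function lattice with the Fatou property that contains $\chi_{(0,x)}$ for all $x\in I$. Then there is a Banach function lattice $X$ such that $\|f\|_{(C_X)'}=\|\tilde f\|_Y$ for all $f$.
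\end{Proposition}

\begin{proof}
For $h\geqslant0$ write $V^*h(x)=\int_x^lh\,dm$, and put
\[
\|u\|_X=\sup\Big\{\int|u|h\,dm:h\geqslant0,\ \|V^*h\|_Y\leqslant1\Big\}.
\]
Small multiples of characteristic functions of compact intervals are admissible here, so $X$ is a Banach function lattice. By Tonelli's theorem, $\|g\|_{C_X}$ is the supremum of $\int|g|V^*h\,dm$ over the same functions $h$.

Let $H\geqslant0$ be finite and decreasing, and let $b_n\uparrow l$ with $b_n<l$. The functions $x\mapsto n\int_x^{x+1/n}H\chi_{(0,b_n)}\,dm$ are of the form $V^*h_n$ with $h_n\geqslant0$, and they increase to $H$ a.e. Hence
\[
\|g\|_{C_X}=\sup\Big\{\int|g|H\,dm:0\leqslant H\text{ decreasing},\ \|H\|_Y\leqslant1\Big\}=\|g\|_{(\widetilde Y)'},
\]
where $\widetilde Y$ is the lattice normed by $\|\tilde f\|_Y$. This lattice has the Fatou property \cite[Theorem 1(d)]{LM}. So $(C_X)'=(\widetilde Y)''=\widetilde Y$ isometrically.
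\end{proof}

\begin{thebibliography}{99}

\bibitem{ALL} T. A. Abrahamsen, J. Langemets and V. Lima, \emph{Almost square Banach spaces}, J. Math. Anal. Appl. \textbf{434} (2016), 1549--1565.

\bibitem{AH} D. R. Adams and L. I. Hedberg, \emph{Function spaces and potential theory}, Springer, Berlin, 1996.

\bibitem{A} T. And\^o, \emph{Linear functionals on Orlicz spaces}, Nieuw Arch. Wisk. (3) \textbf{8} (1960), 1--16.

\bibitem{AM} S. V. Astashkin and L. Maligranda, \emph{Structure of Ces\`aro function spaces}, Indag. Math. (N.S.) \textbf{20} (2009), 329--379.

\bibitem{BB} R. E. Barlow and H. D. Brunk, \emph{The isotonic regression problem and its dual}, J. Amer. Statist. Assoc. \textbf{67} (1972), 140--147.

\bibitem{BLR} J. Becerra Guerrero, G. L\'opez-P\'erez and A. Rueda Zoca, \emph{Diametral diameter two properties in Banach spaces}, J. Convex Anal. \textbf{25} (2018), 817--840.

\bibitem{BS} C. Bennett and R. Sharpley, \emph{Interpolation of operators}, Academic Press, Boston, 1988.

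\bibitem{B} G. Bennett, \emph{Factorizing the classical inequalities}, Mem. Amer. Math. Soc. \textbf{120} (1996), no. 576.

\bibitem{EGO} W. D. Evans, A. Gogatishvili and B. Opic, \emph{The reverse Hardy inequality with measures}, Math. Inequal. Appl. \textbf{11} (2008), 43--74.

\bibitem{HQ} D. S. Hochbaum and M. Queyranne, \emph{Minimizing a convex cost closure set}, SIAM J. Discrete Math. \textbf{16} (2003), 192--207.

\bibitem{J} A. A. Jagers, \emph{A note on Ces\`aro sequence spaces}, Nieuw Arch. Wisk. (3) \textbf{22} (1974), 113--124.

\bibitem{KK} A. Kami\'nska and D. Kubiak, \emph{On the dual of Ces\`aro function space}, Nonlinear Anal. \textbf{75} (2012), 2760--2773.

\bibitem{KMS} R. Kerman, M. Milman and G. Sinnamon, \emph{On the Brudny\u{\i}--Krugljak duality theory of spaces formed by the $K$-method of interpolation}, Rev. Mat. Complut. \textbf{20} (2007), 367--389.

\bibitem{KKM} T. Kiwerski, P. Kolwicz and L. Maligranda, \emph{Isomorphic and isometric structure of the optimal domains for Hardy-type operators}, Studia Math. \textbf{260} (2021), no. 1.

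\bibitem{Ku} D. Kubiak, \emph{Some geometric properties of the Ces\`aro function spaces}, J. Convex Anal. \textbf{21} (2014), 189--200.

\bibitem{LM} K. Le\'snik and L. Maligranda, \emph{Abstract Ces\`aro spaces. Duality}, J. Math. Anal. Appl. \textbf{424} (2015), 932--951.

\bibitem{LZ} W. A. J. Luxemburg and A. C. Zaanen, \emph{Some examples of normed K\"othe spaces}, Math. Ann. \textbf{162} (1966), 337--350.

\bibitem{M} J. Musielak, \emph{Orlicz spaces and modular spaces}, Lecture Notes in Math. 1034, Springer, Berlin, 1983.

\bibitem{RR} J. Rodr\'iguez and A. Rueda Zoca, \emph{On weakly almost square Banach spaces}, arXiv:2301.07943.

\bibitem{S94} G. Sinnamon, \emph{Spaces defined by the level function and their duals}, Studia Math. \textbf{111} (1994), 19--52.

\bibitem{S03} G. Sinnamon, \emph{Transferring monotonicity in weighted norm inequalities}, Collect. Math. \textbf{54} (2003), 181--216.

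\bibitem{Z} A. C. Zaanen, \emph{Integration}, North-Holland, Amsterdam, 1967.

\end{thebibliography}

\end{document}
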